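\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\newenvironment{proof}{\trivlist\item[\hskip
  \labelsep{\it Proof:\/}]\ignorespaces}{\hfill$\blacksquare$\endtrivlist}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}

\begin{document}

\begin{center}
\textbf{A SHORT COMPLETENESS PROOF FOR G\"{O}DEL MODAL LOGIC}\medskip

(Claude. Autonomous unpublished manuscript)
\end{center}

\section{Introduction}

A statement may be vague and modal at once, as in ``the road is possibly
slippery''. G\"{o}del modal logic gives such statements a degree of truth
by letting propositions and accessibility take values in $[0,1]$. Caicedo
and Rodr\'{\i}guez \cite{CR09} (journal version \cite{CR10}) found calculi
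for the $\square$-fragment and the $\Diamond$-fragment of this logic. They
proved both strongly complete for countable theories, the first one even
for models with two-valued accessibility.

We give here a shorter, self-contained proof of these two results, Theorems
4.1 and 6.1 of \cite{CR09}. It rests on two observations, neither of which
mentions a modality. The first is that a valuation can be written down
directly, with its intermediate values in any prescribed interval: the value
of a formula is the total weight of the formulas below it. The second is
that an inequality between two $[0,1]$-valued functions of formulas need
only be checked at one level, provided they respect double negation and the
one on the right has no small positive values. The double negation axioms of
the two calculi turn out to be the two halves of this condition on negation.
What is left for each operator is a few lines of the kind familiar from the
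classical logic K, with no rescaling of valuations.

The closest earlier argument is the original one. From \cite{CR09} we keep
the use of valuations as worlds, the accessibility relations, the idea of
cutting at the value of the modal formula, and the positive lower bound
imposed there on the worlds for $\Diamond$. We replace the construction of
the witnesses, which is the bulk of that proof. Metcalfe and Olivetti
\cite{MO11} reach completeness for validity by another road, first
developing analytic calculi which also give complexity bounds. The proofs
for the systems with both operators (Caicedo and Rodr\'{\i}guez \cite{CR15},
Rodr\'{\i}guez and Vidal \cite{RV21}) elaborate the method of \cite{CR09}
and are considerably longer. Representing a countable total preorder by sums
of weights is an old device of utility theory (see Fishburn \cite{Fi99}),
and the maximality argument we use is Lindenbaum's.

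The only prerequisites are the elementary laws of intuitionistic
propositional logic and the deduction theorem.

\section{G\"{o}del-Kripke models}

Formulas of $\LL_{\square}$ are generated from a set $Var$ by
$\wedge,\rightarrow,\bot,\square$, and those of $\LL_{\Diamond}$ by
$\wedge,\rightarrow,\bot,\Diamond$. We abbreviate
\[
\lnot\varphi:=\varphi\rightarrow\bot,\qquad
\varphi\vee\psi:=((\varphi\rightarrow\psi)\rightarrow\psi)\wedge
((\psi\rightarrow\varphi)\rightarrow\varphi).
\]
For $a,b\in[0,1]$ write $a\cdot b$ for $\min\{a,b\}$, and let
$a\Rightarrow b$ be $1$ if $a\leq b$ and $b$ otherwise. Thus
$a\cdot b\leq c$ if and only if $a\leq(b\Rightarrow c)$.

\begin{definition}
A \emph{GK-model} $\langle W,S,e\rangle$ consists of a non-empty set $W$ and
maps $S:W\times W\rightarrow[0,1]$ and $e:W\times Var\rightarrow[0,1]$. It is
\emph{crisp} if $S$ takes only the values $0$ and $1$.
\end{definition}

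One extends $e$ to all formulas by reading $\wedge,\rightarrow,\bot$ as
$\cdot,\Rightarrow,0$, which makes $\vee$ the maximum, and putting
\[
e(x,\square\varphi)=\inf_{y}\{Sxy\Rightarrow e(y,\varphi)\},\qquad
e(x,\Diamond\varphi)=\sup_{y}\{Sxy\cdot e(y,\varphi)\}.
\]
A \emph{theory} is any set of formulas. We write $T\models_{GK}\varphi$ if
$\varphi$ has value $1$ at each world of each GK-model at which all members
of $T$ have value $1$, and $T\models_{Crisp}\varphi$ for the same notion
restricted to crisp models. We write $T\models_{GK\leq}\varphi$ if
$\inf_{\theta\in T}e(x,\theta)\leq e(x,\varphi)$ at each world of each
GK-model.

G\"{o}del logic $\GG$ is the intuitionistic calculus for
$\wedge,\rightarrow,\bot$, with Modus Ponens as its rule, together with the
scheme
\[
\mathbf{Lin}:\quad((\varphi\rightarrow\psi)\rightarrow\chi)\rightarrow
(((\psi\rightarrow\varphi)\rightarrow\chi)\rightarrow\chi).
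\]
This is equivalent to the presentation used in \cite{CR09} (see H\'{a}jek
\cite[Section 4.2]{Ha98}). The systems $\GG_{\square}$ and $\GG_{\Diamond}$
add to $\GG$, in their respective languages, the left and the right column
below:
\[
\begin{array}{llll}
\mathbf{K}_{\square}: & \square(\varphi\rightarrow\psi)\rightarrow
(\square\varphi\rightarrow\square\psi) &
\mathbf{D}_{\Diamond}: & \Diamond(\varphi\vee\psi)\rightarrow
(\Diamond\varphi\vee\Diamond\psi)\\
\mathbf{Z}_{\square}: & \lnot\lnot\square\varphi\rightarrow
\square\lnot\lnot\varphi &
\mathbf{Z}_{\Diamond}: & \Diamond\lnot\lnot\varphi\rightarrow
\lnot\lnot\Diamond\varphi\\
 & & \mathbf{F}_{\Diamond}: & \lnot\Diamond\bot\\
\mathbf{RN}_{\square}: & \varphi\ /\ \square\varphi &
\mathbf{RN}_{\Diamond}: & \varphi\rightarrow\psi\ /\
\Diamond\varphi\rightarrow\Diamond\psi
\end{array}
\]
The rules in the last line apply to theorems only. So, in either system,
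$T\vdash\varphi$ means that $\varphi$ is obtained by Modus Ponens from $T$
and the theorems. In particular, derivations are finite and the deduction
theorem holds.

\begin{proposition}\label{sound}
In both systems, $T\vdash\varphi$ implies $T\models_{GK\leq}\varphi$.
\end{proposition}

\begin{proof}
The formulas whose value at $x$ is at least a given number form a set closed
under Modus Ponens. Hence it suffices to see that theorems have value $1$
everywhere. This is clear for the axioms of $\GG$ and for
$\mathbf{F}_{\Diamond}$, and the rules clearly preserve it.

($\mathbf{K}_{\square}$) If
$c=e(x,\square(\varphi\rightarrow\psi))\cdot e(x,\square\varphi)$, then
$c\cdot Sxy\leq e(y,\varphi\rightarrow\psi)\cdot e(y,\varphi)\leq e(y,\psi)$
for all $y$, so $c\leq e(x,\square\psi)$.

($\mathbf{Z}_{\square}$) If $e(x,\square\varphi)>0$, then $e(y,\varphi)>0$
whenever $Sxy>0$, so $e(x,\square\lnot\lnot\varphi)=1$.

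($\mathbf{D}_{\Diamond}$) Taking the minimum with $Sxy$ and taking the
supremum over $y$ both commute with binary maxima.

($\mathbf{Z}_{\Diamond}$) If $e(x,\Diamond\varphi)=0$, then $e(y,\varphi)=0$
whenever $Sxy>0$, so $e(x,\Diamond\lnot\lnot\varphi)=0$.
\end{proof}

\section{On valuations of G\"{o}del logic}

From now on $Var$ is countable. Nothing is lost by this: to refute a
consequence from a countable theory one may work with the variables that
occur in it, and give the others the value $0$.

In this section $\LL$ and $\vdash$ belong to either of the two systems. A
\emph{valuation} is a map $v:\LL\rightarrow[0,1]$ which sends
$\wedge,\rightarrow,\bot$ to $\cdot,\Rightarrow,0$ and every theorem to $1$.
A non-empty set $U\subseteq\LL$ is \emph{directed} if any two of its members
provably imply a common member. Singletons are directed, and so are
non-empty sets closed under $\vee$.

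\begin{proposition}\label{val}
Let $U$ be directed, let no member of $U$ be derivable from $T$, and let
$0<a<b\leq1$. Then there is a valuation with values in
$\{0\}\cup[a,b)\cup\{1\}$ which equals $1$ on $T$ and is less than $b$ on
$U$.
\end{proposition}

\begin{proof}
By Zorn's lemma, take $P\supseteq T$ maximal among the sets from which no
member of $U$ is derivable. Then $P$ is closed under $\vdash$ and
$\bot\notin P$. Define a preorder by
\[
\varphi\preceq\psi\quad\text{iff}\quad(\varphi\rightarrow\psi)\in P,
\]
and let $\prec$ be its strict part. The preorder is total. For if neither
$\varphi\rightarrow\psi$ nor $\psi\rightarrow\varphi$ were in $P$, then by
maximality and directedness each of them would yield, together with $P$, the
same $\chi\in U$, and $\mathbf{Lin}$ would give $P\vdash\chi$.

Give the countably many formulas positive weights $m(\theta)$, with
$m(\bot)=a$ and total weight $b$, and set
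\[
v(\varphi)=\left\{
\begin{array}{ll}
1, & \text{if }\varphi\in P,\\[2pt]
\sum_{\theta\prec\varphi}m(\theta), & \text{otherwise.}
\end{array}\right.
\]
The sum omits $m(\varphi)$, so it is less than $b$. Unless it is empty it
includes $m(\bot)=a$. Thus $v$ has the required values, sends theorems to
$1$, and $v(\bot)=0$.

The members of $P$ form the top class of $\preceq$, so $v$ is monotone. If
$\varphi\prec\psi$ then $\varphi\notin P$, and $v(\psi)$ is either $1$ or at
least $v(\varphi)+m(\varphi)$. By totality,
\[
v(\varphi)\leq v(\psi)\quad\text{iff}\quad\varphi\preceq\psi.
\]
Now $\varphi\wedge\psi$ is $\preceq$-equivalent to the smaller of $\varphi$
and $\psi$, whence $v(\varphi\wedge\psi)=v(\varphi)\cdot v(\psi)$. If
$v(\varphi)\leq v(\psi)$, then $\varphi\rightarrow\psi$ is in $P$ and has
value $1$. If $v(\varphi)>v(\psi)$, we use
$(\varphi\rightarrow\psi)\wedge\varphi\preceq\psi\preceq
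(\varphi\rightarrow\psi)$ to get
\[
v(\varphi\rightarrow\psi)\cdot v(\varphi)\leq v(\psi)\leq
v(\varphi\rightarrow\psi),
\]
which forces $v(\varphi\rightarrow\psi)=v(\psi)$.
\end{proof}

Say that a map $g:\LL\rightarrow[0,1]$ \emph{has gap} $\delta$, where
$0<\delta<1$, if it takes no value in $(0,\delta)$.

\begin{lemma}\label{compare}
Let $f,g:\LL\rightarrow[0,1]$, where $g$ has gap $\delta$, and let
$0<s\leq1$. Suppose that for all $\theta$:\smallskip

\emph{(a)} $f(\theta)>0$ implies $f(\lnot\lnot\theta)=1$,

\emph{(b)} $g(\lnot\lnot\theta)>0$ implies $g(\theta)>0$,

\emph{(c)} $f(\theta)>\delta$ implies $g(\theta)\geq s$.\smallskip

\noindent Then $s\cdot f(\theta)\leq g(\theta)$ for all $\theta$.
\end{lemma}

\begin{proof}
By (c) we may assume $0<f(\theta)\leq\delta$. Then $f(\lnot\lnot\theta)=1$
by (a), so $g(\lnot\lnot\theta)>0$ by (c), and $g(\theta)>0$ by (b). Hence
$g(\theta)\geq\delta\geq f(\theta)$.
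\end{proof}

Every valuation $v$ satisfies both (a) and (b). Moreover, the equation
$v(\mathbf{Z}_{\square})=1$ says precisely that
$\theta\mapsto v(\square\theta)$ satisfies (a), and
$v(\mathbf{Z}_{\Diamond})=1$ says that $\theta\mapsto v(\Diamond\theta)$
satisfies (b).

For each of the two systems, let $W^{\ast}$ be the set of its valuations
which have some gap, and put $e^{\ast}(v,p)=v(p)$ for $p\in Var$. The
valuations of Proposition \ref{val} have gap $a$, so they lie in $W^{\ast}$.
As $\nvdash\bot$ by Proposition \ref{sound}, this set is not empty.

\section{Completeness of the $\square$-fragment}

The canonical model
$\mathcal{M}_{\square}=\langle W^{\ast},S^{\ast},e^{\ast}\rangle$ of
$\GG_{\square}$ is the crisp model in which
\[
S^{\ast}vw=1\quad\text{iff}\quad v(\square\theta)\leq w(\theta)
\text{ for all }\theta\in\LL_{\square}.
\]

\begin{lemma}\label{box}
In $\mathcal{M}_{\square}$, $e^{\ast}(v,\varphi)=v(\varphi)$ for all $v$ and
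$\varphi$.
\end{lemma}

\begin{proof}
By induction on formulas, it suffices to show
\[
v(\square\varphi)=\inf\{w(\varphi):S^{\ast}vw=1\},
\]
where $\inf\emptyset=1$. The inequality $\leq$ holds by the definition of
$S^{\ast}$. For the converse, given $v(\square\varphi)<a<b\leq1$, we find
$w$ with $S^{\ast}vw=1$ and $w(\varphi)<b$.

The set $T=\{\theta:v(\square\theta)>a\}$ contains the theorems by
$\mathbf{RN}_{\square}$ and is closed under Modus Ponens by
$\mathbf{K}_{\square}$. It omits $\varphi$, so $T\nvdash\varphi$.
Proposition \ref{val}, with $U=\{\varphi\}$, gives a valuation $w$ with gap
$a$ such that $w=1$ on $T$ and $w(\varphi)<b$. Lemma \ref{compare}, with
$f(\theta)=v(\square\theta)$, $g=w$, $\delta=a$ and $s=1$, gives
$S^{\ast}vw=1$.
\end{proof}

\begin{theorem}\label{thmbox}
Let $T\cup\{\varphi\}\subseteq\LL_{\square}$ be countable. Then
\[
T\vdash_{\GG_{\square}}\varphi\iff T\models_{GK\leq}\varphi\iff
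T\models_{GK}\varphi\iff T\models_{Crisp}\varphi.
\]
\end{theorem}

\begin{proof}
Each condition implies the next, the first by Proposition \ref{sound}. If
$T\nvdash_{\GG_{\square}}\varphi$, Proposition \ref{val} gives
$v\in W^{\ast}$ with $v=1$ on $T$ and $v(\varphi)<1$. By Lemma \ref{box},
this world of $\mathcal{M}_{\square}$ refutes $T\models_{Crisp}\varphi$.
\end{proof}

\section{Completeness of the $\Diamond$-fragment}

The canonical model
$\mathcal{M}_{\Diamond}=\langle W^{\ast},S^{\ast},e^{\ast}\rangle$ of
$\GG_{\Diamond}$ has
\[
S^{\ast}vw=\inf_{\theta\in\LL_{\Diamond}}
\{w(\theta)\Rightarrow v(\Diamond\theta)\}.
\]
In other words, $S^{\ast}vw$ is the largest $s$ such that
$s\cdot w(\theta)\leq v(\Diamond\theta)$ for all $\theta$.

\begin{lemma}\label{dia}
In $\mathcal{M}_{\Diamond}$, $e^{\ast}(v,\varphi)=v(\varphi)$ for all $v$
and $\varphi$.
\end{lemma}

\begin{proof}
By induction on formulas, it suffices to show
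\[
v(\Diamond\varphi)=\max_{w}\{S^{\ast}vw\cdot w(\varphi)\}.
\]
No term on the right exceeds $s=v(\Diamond\varphi)$, by the definition of
$S^{\ast}$. We may assume $s>0$, and we find $w$ with $S^{\ast}vw\geq s$ and
$w(\varphi)=1$.

The set $U=\{\theta:v(\Diamond\theta)<s\}$ contains $\bot$ by
$\mathbf{F}_{\Diamond}$ and is closed under $\vee$ by
$\mathbf{D}_{\Diamond}$. If $\varphi\vdash\theta$, then
$\vdash\Diamond\varphi\rightarrow\Diamond\theta$ by the deduction theorem
and $\mathbf{RN}_{\Diamond}$, so $\theta\notin U$. Let $v$ have gap
$\delta$. Proposition \ref{val}, with $T=\{\varphi\}$, $a=\delta/2$ and
$b=\delta$, gives $w\in W^{\ast}$ such that $w(\varphi)=1$ and $w<\delta$ on
$U$. Lemma \ref{compare}, with $f=w$ and $g(\theta)=v(\Diamond\theta)$,
gives $S^{\ast}vw\geq s$.
\end{proof}

\begin{theorem}\label{thmdia}
Let $T\cup\{\varphi\}\subseteq\LL_{\Diamond}$ be countable. Then
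\[
T\vdash_{\GG_{\Diamond}}\varphi\iff T\models_{GK\leq}\varphi\iff
T\models_{GK}\varphi.
\]
\end{theorem}

\begin{proof}
Again each condition implies the next. If $T\nvdash_{\GG_{\Diamond}}\varphi$,
Proposition \ref{val} gives $v\in W^{\ast}$ with $v=1$ on $T$ and
$v(\varphi)<1$, and by Lemma \ref{dia} this world refutes
$T\models_{GK}\varphi$.
\end{proof}

\section{Modal extensions}

Lemmas \ref{box} and \ref{dia} hold, with the same proofs, for any consistent
extension of the calculi by axiom schemes. So the completeness results of
\cite[Theorem 8.1]{CR09} are also recovered, by the usual check on the
canonical relation, made there as well.

Either of the schemes $\square\theta\rightarrow\theta$ and
$\theta\rightarrow\Diamond\theta$ gives $S^{\ast}vv=1$ at once. The schemes
$\square\theta\rightarrow\square\square\theta$ and
$\Diamond\Diamond\theta\rightarrow\Diamond\theta$ give
$S^{\ast}uv\cdot S^{\ast}vw\leq S^{\ast}uw$. Indeed, in the first case
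$S^{\ast}uv=S^{\ast}vw=1$ implies
\[
u(\square\theta)\leq u(\square\square\theta)\leq v(\square\theta)\leq
w(\theta),
\]
and in the second
\[
S^{\ast}uv\cdot S^{\ast}vw\cdot w(\theta)\leq
S^{\ast}uv\cdot v(\Diamond\theta)\leq u(\Diamond\Diamond\theta)\leq
u(\Diamond\theta).
\]

\section{Comment}

It may help to record what has been saved with respect to \cite{CR09}. That
proof forms the Lindenbaum algebra of a prime theory, appeals to the
embedding of countable chains in $[0,1]$, and then corrects the resulting
valuations by three different homomorphisms: one for the witnesses of
$\square$, one for those of $\Diamond$, and one for the initial world of
$\mathcal{M}_{\Diamond}$. The sum in Proposition \ref{val} does all this
work. That proof also needs a separate claim for each operator, with a set
enlarged by double negations, an underivability argument for it, and a case
analysis of the corrected valuation. Here the plain cuts $T$ and $U$
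suffice, their closure properties are read off the axioms, and Lemma
\ref{compare} replaces both case analyses.

Lemma \ref{compare} also explains why the fragments differ. The gap must
belong to the function on the right of the inequality. For $\square$ this is
the witness $w$, whose positive values are then all above
$v(\square\varphi)$, so in general the infimum is only approached. For
$\Diamond$ it comes from the given world $v$, and the supremum is attained.
Attained suprema are all that the selection argument of
\cite[Section 7]{CR09} needs to obtain the finite model property of
$\GG_{\Diamond}$.

\end{document}
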